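\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{Z}_{\geq 0}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\IN}{in}
\DeclareMathOperator{\Ht}{ht}

\begin{document}

\title[$F$-singularities of determinantal blowup algebras]
{A uniform approach to the $F$-singularities of determinantal blowup algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
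We give a short proof of the theorem of De Stefani, Monta\~no, and
N\'u\~nez-Betancourt on the $F$-singularities of blowup algebras of generic,
symmetric, Pfaffian, and Hankel determinantal ideals. One inequality for the trace
map yields the finite generation of the symbolic Rees algebras together with all
the required splittings, with no induction on the size of the minors. The argument
shows that eleven of the twelve families of algebras in that theorem are strongly
$F$-regular. The twelfth is $F$-split, but it need not be normal.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a prime ideal in a polynomial ring $R$. Its ordinary and symbolic powers
give rise to three blowup algebras:
\[
\R(I)=\bigoplus_{n\geq0}I^nT^n,\qquad
\R^s(I)=\bigoplus_{n\geq0}I^{(n)}T^n,\qquad
\gr^s(I)=\bigoplus_{n\geq0}I^{(n)}/I^{(n+1)}.
\]
For ideals of minors of a generic matrix, Bruns and Conca studied the
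$F$-rationality of the first two \cite{BC}. De Stefani, Monta\~no, and
N\'u\~nez-Betancourt later established $F$-splitting, and in some cases strong
$F$-regularity, for four kinds of determinantal ideals \cite[Theorem A]{DMN}. In
this article we give a simpler proof of their theorem, in the following stronger
form. We write $I_t(-)$ for an ideal of $t$-minors and $P_{2t}(-)$ for an ideal of
$2t$-Pfaffians.

\begin{theoremx}[Subsection \ref{SubProof}]\label{ThmA}
Let $K$ be an $F$-finite field of characteristic $p>0$. Consider a generic
$r\times s$ matrix $X$ with $r\leq s$, generic symmetric and skew-symmetric
$r\times r$ matrices $Y$ and $Z$, and a generic Hankel matrix $W$. Let $t>0$, and
let $I$ be one of $I_t(X)$, $I_t(Y)$, $P_{2t}(Z)$, $I_t(W)$.
\begin{enumerate}
\item $\R^s(I)$ is Noetherian and strongly $F$-regular.
\item $\gr^s(I)$ is $F$-split. For $X$, $Y$, and $Z$ it is strongly $F$-regular.
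\item $\R(I)$ is strongly $F$-regular, provided that $p>\min\{t,r-t\}$ for $X$ and
$Y$, and that $p>\min\{2t,r-2t\}$ for $Z$. There is no condition on $p$ for $W$.
\end{enumerate}
\end{theoremx}

Strongly $F$-regular rings are $F$-split, so this contains all eight parts of
\cite[Theorem A]{DMN}, with the same bounds on $p$ as in that paper. There, strong
$F$-regularity is obtained for $\R^s(I)$ in the cases $X,Y,Z$, and for $\gr^s(I)$
in the cases $X,Z$. Example \ref{ExHankel} shows that the exception in (2) is
necessary.

Our starting point is the same as in \cite{DMN}: a product $f$ of minors or
Pfaffians which has square-free leading term and lies in $I^{(\Ht I)}$. Such
products also appear in \cite{Knu,CMSV,Sec1,Sec2}, and the use of this order of
vanishing to split a blowup goes back to Lakshmibai, Mehta, and Parameswaran
\cite{LMP}. From here, the proof in \cite{DMN} passes through $F$-split filtrations
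and a Fedder-type criterion. For strong $F$-regularity it treats one family at a
time: it imports finite generation from the standard monomial description of the
symbolic powers, and then argues by induction on $t$.

We replace these steps with two observations. The first is that dividing $f^{q-1}$
by a factor of $f$ directly produces every map that we need (Theorem
\ref{ThmSing}). The second is that the existence of $f$ already forces finite
generation.

\begin{theoremx}[Theorem \ref{ThmFG}]\label{ThmB}
Let $P$ be a homogeneous prime of height $h>0$ in a polynomial ring over an
$F$-finite field. If some element of $P^{(h)}$ has square-free leading monomial,
then $\IN(P^{(n)})=\IN(P)^{(n)}$ for every $n$, and $\R^s(P)$ is Noetherian.
\end{theoremx}

Under this hypothesis, Koley and Varbaro showed that $\IN(P)$ is radical
\cite[Theorem 3.13]{KV}. The equality of initial ideals was known over perfect
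fields of large characteristic if $\bigoplus_n\IN(P^{(n)})$ is \emph{assumed} to be
Noetherian \cite[Corollary 7.10]{DMN}, \cite[Proposition 2.4]{DMNSV}. As far as we
know, it is new that this assumption always holds. The inclusion
$\IN(P^{(n)})\subseteq\IN(P)^{(n)}$ is due to Sullivant, who also gave a
combinatorial approach to the symbolic powers of determinantal ideals \cite{Sul}.

No result of \cite{DMN} is used below. Beyond basic commutative algebra, we quote
Hochster and Huneke's criterion for strong $F$-regularity and the classical facts
in Subsection \ref{SubFacts}. Standard monomial theory is needed only for part (3),
where we use, as \cite{DMN} does, the known primary decomposition of $I^n$.

\section{Notation and preliminaries}

Throughout, $K$ is an $F$-finite field of characteristic $p>0$, and $q=p^e$ with
$e\geq1$. We fix a monomial order on $R=K[x_1,\ldots,x_d]$. We write
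$e_1,\ldots,e_d$ for the unit vectors of $\NN^d$ and $\one$ for their sum, and we
compare vectors coordinatewise.

\subsection{Symbolic powers}

For a prime $P\subseteq R$, set $v_P(g)=\sup\{n\mid g\in P^nR_P\}$, so that
$P^{(n)}=\{g\in R\mid v_P(g)\geq n\}$. Since $R_P$ is regular, $v_P$ is a
valuation. In particular, $\gr^s(P)$ is a domain.

\subsection{Tools in prime characteristic}

An additive map $\psi:A\to A$ on a domain of characteristic $p$ is
\emph{$q^{-1}$-linear} if $\psi(a^qb)=a\psi(b)$ for all $a,b\in A$. The domain is
\emph{$F$-split} if some such map sends $1$ to $1$. An $F$-finite Noetherian domain
is \emph{strongly $F$-regular} if each nonzero element is sent to $1$ by some such
map.

\begin{theorem}[{\cite[Theorems 3.1 and 3.3]{HH}}]\label{ThmHH}
Let $A$ be an $F$-finite Noetherian domain and $0\neq\delta\in A$. If $A_\delta$ is
regular and $\psi(\delta)=1$ for some $q$ and some $q^{-1}$-linear map $\psi$, then
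$A$ is strongly $F$-regular.
\end{theorem}

Choose a $q^{-1}$-linear map $\pi:K\to K$ with $\pi(1)=1$. The \emph{trace map} is
the $q^{-1}$-linear map $\Phi_q:R\to R$ given on terms by
\[
\Phi_q(\lambda x^b)=
\begin{cases}
\pi(\lambda)x^a&\text{if $b=qa+(q-1)\one$ with $a\in\NN^d$,}\\
0&\text{otherwise.}
\end{cases}
\]
We need two standard properties of it (cf.\ \cite{Knu} and \cite[Lemma 2.6]{GH}).

\begin{lemma}\label{LemTrace}
Let $0\neq g\in R$, and let $P$ be a prime of height $h>0$.
\begin{enumerate}
\item If $g$ has leading term $x^{qa+(q-1)\one}$, then $\Phi_q(g)$ has leading term
$x^a$.
\item $q\,v_P(\Phi_q(g))\geq v_P(g)-(q-1)h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $x^a\mapsto x^{qa+(q-1)\one}$ preserves the monomial order.
For (2), extend $\Phi_q$ to $R_P$ by $\Phi_q(y/s^q)=\Phi_q(y)/s$, and write
$PR_P=(z_1,\ldots,z_h)$. Then $g$ is a sum of elements
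$yz_1^{b_1}\cdots z_h^{b_h}$ with $y\in R_P$ and $\sum b_i=v_P(g)$. The image of
such an element is a multiple of $\prod z_i^{\lfloor b_i/q\rfloor}$, and
$q\sum\lfloor b_i/q\rfloor\geq\sum b_i-(q-1)h$.
\end{proof}

\section{Blowup algebras of adapted primes}

\begin{setup}\label{SetupF}
Let $f\in R$ have leading term $x_1\cdots x_d$. We call a nonzero homogeneous prime
$P$ \emph{adapted} to $f$ if $v_P(f)\geq\Ht P$.
\end{setup}

A prime as in Theorem \ref{ThmB} is adapted to some $f$, because we may multiply
the given element by a scalar and by the missing variables.

\subsection{Finite generation}

We first apply Lemma \ref{LemTrace} to leading terms.

\begin{theorem}\label{ThmFG}
Assume Setup \ref{SetupF}, and let $P$ be adapted to $f$. Then $\IN(P)$ is radical,
$\IN(P^{(n)})=\IN(P)^{(n)}$ for every $n\geq1$, and $\R^s(P)$ is a finitely
generated $K$-algebra.
\end{theorem}

\begin{proof}
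Set $h=\Ht P$, $J_n=\IN(P^{(n)})$, and $J=J_1$. Then $J^n\subseteq J_n\subseteq J$
for $n\geq1$, and $\Ht J=h$. For $a\in\NN^d$ let
$\nu(a)=\max\{n\geq 0\mid x^a\in J_n\}$. This is finite, since the homogeneous
ideals $P^{(n)}$ decrease to zero. The function $\nu$ is nondecreasing,
$\nu(a+b)\geq\nu(a)+\nu(b)$, and $\nu(\one)\geq h$. We claim that
\begin{equation}\label{EqNu}
\nu(ka+\ell\one)\leq k\nu(a)+\ell h\qquad\text{for all integers }0\leq\ell<k.
\end{equation}
Take $q\geq k$ and $m=\lfloor q/k\rfloor$, so that $mk\leq q$ and $m\ell\leq q-1$.
Then
\[
m\,\nu(ka+\ell\one)+(q-1-m\ell)h\ \leq\ \nu\big(qa+(q-1)\one\big)\ \leq\
q\nu(a)+(q-1)h.
\]
The first inequality follows from the properties of $\nu$ just listed, and the
second from the two parts of Lemma \ref{LemTrace}. Cancelling $(q-1)h$, dividing by
$m$, and letting $q\to\infty$ gives \eqref{EqNu}. The case $\ell=0$ shows that $J$
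is radical.

\emph{The inclusion $J^{(n)}\subseteq J_n$.} An associated prime of $J_n$ has the
form $J_n:x^a=(x_i\mid i\in C)$, and $k=|C|$ is at least $h$. Here
$\nu(a)\leq n-1$, while $\nu(a+e_i)\geq n$ for $i\in C$. If $k>h$, then
\eqref{EqNu} with $\ell=1$ gives the contradiction
\[
kn\leq\sum_{i\in C}\nu(a+e_i)\leq\nu(ka+\one)\leq k(n-1)+h<kn.
\]
So every associated prime of $J_n$ has height $h$, and is therefore a minimal prime
of $J$. As $J^n\subseteq J_n$, the inclusion follows.

\emph{The inclusion $J_n\subseteq J^{(n)}$.} Let $Q=(x_i\mid i\in C)$ be a minimal
prime of $J$; we have just seen that $|C|=h$. Put $u=\sum_{i\notin C}e_i$. Then
$\nu(u)=0$ because $x^u\notin Q$. For $i\in C$ we have $\nu(u+e_i)\geq1$, because
$x^ux_i$ lies in every minimal prime of the radical ideal $J$. Given $a\in\NN^d$,
take $\ell=\max_i a_i$. For $k\gg0$,
\[
\nu(a)+\sum_{i\in C}(\ell-a_i)
\leq\nu\Big(a+\sum_{i\in C}(\ell-a_i)(u+e_i)\Big)
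\leq\nu(ku+\ell\one)\leq\ell h.
\]
Thus $\nu(a)\leq\sum_{i\in C}a_i$, that is, $J_n\subseteq Q^n$. The intersection of
these ideals $Q^n$ is $J^{(n)}$.

\emph{Finite generation.} We conclude in the usual way (cf.\ \cite{HHT}). The
monoid $\{(a,n)\mid x^a\in J_n\}$ is now cut out in $\NN^{d+1}$ by finitely many
inequalities $\sum_{i\in C}a_i\geq n$. By Gordan's lemma it has finitely many
generators $(b_j,n_j)$. Choose $g_j\in P^{(n_j)}$ with leading term $x^{b_j}$. For
$0\neq g\in P^{(n)}$, we can cancel the leading term of $gT^n$ with a scalar
multiple of a product of the elements $g_jT^{n_j}$. Since monomials are well
ordered, these elements generate $\R^s(P)$.
\end{proof}

\subsection{$F$-splitting and strong $F$-regularity}

The three parts of the next result come from three choices of a factor of $f$.

\begin{theorem}\label{ThmSing}
Assume Setup \ref{SetupF}, and let $P,P_1,\ldots,P_k$ be adapted to $f$.
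\begin{enumerate}
\item Let $a_1,\ldots,a_k$ be positive integers. If
$A=\bigoplus_{n\geq0}\big(\bigcap_iP_i^{(a_in)}\big)T^n$ is Noetherian, then it is
strongly $F$-regular. In particular, $\R^s(P)$ is strongly $F$-regular.
\item $\gr^s(P)$ is $F$-split.
\item If $f$ has a factor $\delta\notin P$ such that $(R/P)_\delta$ is regular,
then $\gr^s(P)$ is strongly $F$-regular.
\end{enumerate}
\end{theorem}

\begin{proof}
For a factor $\delta$ of $f$, define $\psi(g)=\Phi_q(gf^{q-1}/\delta)$. Lemma
\ref{LemTrace} gives $\psi(\delta)=1$ and
\begin{equation}\label{EqPsi}
q\,v_Q(\psi(g))\geq v_Q(g)-v_Q(\delta)
\qquad\text{for every prime $Q$ adapted to $f$.}
\end{equation}
As in \cite[Theorem 4.7]{DMN}, extend $\psi$ to a $q^{-1}$-linear map on $R[T]$ by
sending $gT^{qn}$ to $\psi(g)T^n$, and $gT^j$ to $0$ if $q\nmid j$.

For (1), take $\delta=f$ and $q>\max_iv_{P_i}(f)$. If $v_{P_i}(g)\geq a_iqn$, then
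\eqref{EqPsi} gives $v_{P_i}(\psi(g))>a_in-1$, so $\psi(g)\in P_i^{(a_in)}$. Hence
$\psi(A)\subseteq A$. The Noetherian graded domain $A$ is finitely generated over
$R$, so it is $F$-finite. Since $f$ lies in every $P_i$, the ring $A_f=R_f[T]$ is
regular, and Theorem \ref{ThmHH} applies. By Theorem \ref{ThmFG}, this covers
$A=\R^s(P)$.

For (2) and (3), take $\delta\notin P$ and $q=p$. By \eqref{EqPsi},
\[
\psi(P^{(pn)})\subseteq P^{(n)}\qquad\text{and}\qquad
\psi(P^{(pn+1)})\subseteq P^{(n+1)}.
\]
Thus $\psi$ induces a $p^{-1}$-linear map on $G=\gr^s(P)$ that sends the class of
$\delta$ to $1$. The choice $\delta=1$ proves (2). In the situation of (3),
$PR_\delta$ is locally generated by a regular sequence. Its symbolic and ordinary
powers therefore agree, and $G_\delta$ is locally a polynomial ring over
$(R/P)_\delta$. So $G_\delta$ is regular. The domain $G$ is finitely generated over
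$K$ by Theorem \ref{ThmFG}, and Theorem \ref{ThmHH} applies again.
\end{proof}

\section{Determinantal ideals}

\begin{setup}\label{SetupDet}
Let $M$ be one of the matrices $X=(x_{i,j})$, $Y=(y_{i,j})$, $Z=(z_{i,j})$, or
$W=(w_{i+j-1})$ of Theorem \ref{ThmA}, where $Z$ has zero diagonal. Let $R=K[M]$.
Set $D_t=P_{2t}(Z)$ if $M=Z$, and $D_t=I_t(M)$ otherwise. We only consider $t>0$
with $D_t\neq0$, since the blowup algebras of the zero ideal all equal $R$.
\end{setup}

\subsection{Classical facts}\label{SubFacts}

All Hankel matrices in $w_1,\ldots,w_c$ with at least $t$ rows and $t$ columns have
the same ideal of $t$-minors \cite{Con}. We may thus assume that $W$ has
$\lceil c/2\rceil$ rows and $\lfloor c/2\rfloor+1$ columns. We use the following
facts.

\begin{enumerate}
\item[(F1)] $D_t$ is prime, and its height is given in the last column of the table
below. See \cite{BV} for $X$, \cite{Kut} for $Y$, \cite{KL} for $Z$, and
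\cite{Eis,Con} for $W$.

\item[(F2)] For $M=X,Y,Z$ and $t\geq2$, the ring $R/D_t$ is regular at every prime
not containing $D_{t-1}$. Indeed, near such a prime $M$ has an invertible block of
size $t-1$ (size $2t-2$ for $Z$), which can be chosen principal for $Y$ and $Z$.
The entries of its Schur complement generate $D_t$ there, and they can replace the
variables of the complementary block as coordinates.

\item[(F3)] If $p$ is as in Theorem \ref{ThmA}(3), then
$D_t^n=\bigcap_{j=1}^tD_j^{((t-j+1)n)}$ for every $n$. See
\cite[Corollary 10.13]{BV} for $X$, \cite[Theorem 4.4]{JMV} for $Y$,
\cite[Proposition 2.6]{DN} for $Z$, and \cite[Theorem 3.16]{Con} for $W$.
\end{enumerate}

\subsection{Proof of the main theorem}\label{SubProof}

It remains to produce $f$. We use the polynomials of \cite[Section 6]{DMN},
described so that one count handles all four families.

Partition the variables into \emph{lines} as in the second column of the table, and
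list each line from top to bottom. The third column describes the variables that
remain when the first $t-1$ are removed from every line. In each case, exactly
$\Ht D_t$ variables remain.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|l|c}
M&\text{lines}&\text{remaining variables}&\Ht D_t\\ \hline
X&x_{i,j}\text{ with $j-i$ fixed}&t\leq i\leq r,\ \ t\leq j\leq s&(r-t+1)(s-t+1)\\
Y&y_{i,j}\text{ with $j-i\geq0$ fixed}&t\leq i\leq j\leq r&\binom{r-t+2}{2}\\
Z&z_{i,j}\text{ with $i<j$, $i+j$ fixed}&t\leq i<j\leq r-t+1&\binom{r-2t+2}{2}\\
W&w_1,w_3,\ldots\text{ and }w_2,w_4,\ldots&w_{2t-1},\ldots,w_c&c-2t+2
\end{array}
\]
We regard the two lines of $W$ as its main diagonal and the diagonal just above it.
For a line $L$ of $X$, $Y$, or $W$, let $\delta_L$ be the minor with main diagonal
$L$. For a line $L$ of $Z$, let $\delta_L$ be the Pfaffian on the $2|L|$ indices
occurring in $L$.

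\begin{lemma}\label{LemDet}
Assume Setup \ref{SetupDet}, and let $f=\prod_L\delta_L$. For a suitable monomial
order, the leading term of $f$ is the product of all the variables. Every $D_t$ is
adapted to $f$.
\end{lemma}

\begin{proof}
Use the lexicographic order that ranks the variables by first appearance when $M$
is read row by row, from left to right for $X,Y,W$ and from right to left for $Z$.
For $X,Y,W$, the top left entry of a square submatrix is larger than all its other
entries. Expanding repeatedly along it shows that the leading term of a minor is
the product of its main diagonal. For $Z$, the largest variable in the Pfaffian on
$i_1<\cdots<i_{2k}$ is $z_{i_1,i_{2k}}$, so the leading term is
$z_{i_1,i_{2k}}z_{i_2,i_{2k-1}}\cdots z_{i_k,i_{k+1}}$. In all cases, the leading
term of $\delta_L$ is the product of the variables in $L$. This proves the first
claim.

Let $P=D_t$. For $M\neq Z$, the matrix $M$ has rank at most $t-1$ over the residue
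field of $R_P$. If $k\geq t$, invertible row operations over $R_P$ therefore put
$k-t+1$ rows of any $k\times k$ submatrix inside $PR_P$. Hence
\[
v_P(\delta_L)\geq\max\{|L|-t+1,\,0\}.
\]
For $Z$ the rank is at most $2t-2$, and the same bound follows by applying this
argument to the determinant $\delta_L^2$, which has size $2|L|$. The right-hand
side counts the remaining variables of $L$. Summing over $L$ gives
$v_P(f)\geq\Ht P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
By Lemma \ref{LemDet}, the primes $D_1,\ldots,D_t$ are adapted to $f$. Part (1)
follows from Theorems \ref{ThmFG} and \ref{ThmSing}(1). Part (3) follows from (F3)
and Theorem \ref{ThmSing}(1), since $\R(D_t)$ is Noetherian.

The ring $\gr^s(D_t)$ is $F$-split by Theorem \ref{ThmSing}(2). Now let $M=X$, $Y$,
or $Z$. If $t=1$, then $R/D_1=K$, and Theorem \ref{ThmSing}(3) applies with
$\delta=1$. If $t\geq2$, there is a line $L$ of length $t-1$, given respectively by
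$j-i=s-t+1$, $j-i=r-t+1$, or $i+j=2t-1$. The factor $\delta=\delta_L$ of $f$ lies
in $D_{t-1}$, and it is not in $D_t$ because it has degree $t-1$. By (F2), the ring
$(R/D_t)_\delta$ is regular. Theorem \ref{ThmSing}(3) completes the proof of (2).
\end{proof}

We close by showing that Theorem \ref{ThmA}(2) cannot be improved for Hankel
matrices.

\begin{example}\label{ExHankel}
Let $c=5$, $P=I_2(W)$, and $G=\gr^s(P)$. The quadrics
\[
\alpha=w_1w_3-w_2^2,\qquad\beta=w_3w_5-w_4^2,\qquad\gamma=w_1w_5-2w_2w_4+w_3^2
\]
lie in $P$, and
$\alpha w_3^2-\gamma w_1w_3+\beta w_1^2=-(w_1w_4-w_2w_3)^2\in P^2$. Denote classes
in $P/P^{(2)}$ by a bar. The fraction $\xi=\bar\alpha w_3/w_1$ then satisfies
$\xi^2-\bar\gamma\xi+\bar\alpha\bar\beta=0$, so it is integral over $G$.

If $\xi\in G$, there is a quadric $g\in P$ with $w_1g-w_3\alpha\in P^{(2)}$. The
derivations $\partial_i=\partial/\partial w_i$ send $P^{(2)}$ into $P$. Applying
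$\partial_1$ and $\partial_5$, and using $w_3^2-w_1w_5\in P$, we find that
$w_1(\partial_1g-w_5)$ and $w_1\partial_5g$ lie in $P$. This prime contains no
nonzero linear form, so $\partial_1g=w_5$ and $\partial_5g=0$, which is impossible.
Hence, in every characteristic $p$, the ring $G$ is not normal, and so it is not
strongly $F$-regular.
\end{example}

\end{document}
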